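\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ide}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ivp}{\mathbf{\Phi}}
\newcommand{\Zz}{\mathcal{Z}_{\ivp}}
\newcommand{\ode}{\textsc{ode}}

\title{Chains of Lie derivatives and the cost of computing invariants\\ in polynomial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
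\maketitle

\begin{abstract}
Boreale's double chain algorithm finds the instances of a polynomial template that vanish along the solution of a system of polynomial ordinary differential equations (\ode's), and the smallest invariant ideal containing them. Its termination rests on the stabilization of a chain of ideals generated by Lie derivatives. We bound the length of this chain from both sides. For $N$ variables, drifts of degree $\delta\geq 2$ and templates of degree $d$, the length is at most $(d\delta)^{2^{N-1}}$. With $D=\max(d,\delta)$, this improves the bound $D^{N^{O(N^2)}}$ of Novikov and Yakovenko to $D^{2^N}$. We then prove that double exponential growth does occur: for $\delta\geq N/3$ the length can reach $(2(d+2)/5)^{3^{(N-1)/3}}$, and for quadratic systems with linear templates it can reach $2^{2^{N^{1-o(1)}}}$. In these examples every basis of the invariant is that large, so no algorithm that lists a basis can avoid the double exponential.
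\end{abstract}

\section{Introduction}\label{sec:intro}

Many methods for reasoning on polynomial \ode's share one step. Starting from a polynomial $p$, they take successive Lie derivatives until the next one belongs to the ideal generated by its predecessors. This step underlies complete proof rules for invariants of hybrid systems \cite{LZZ,GP,PT}, equivalence checking of weighted processes \cite{Cle}, and bounds on the oscillation of trajectories \cite{NY}.

It is also at the core of the \emph{double chain algorithm} of Boreale \cite{Bor}. The input is an initial value problem and a template, that is, a linear family of polynomials. The main theorem of \cite{Bor} says that after some number $m$ of iterations the algorithm returns all valid instances of the template, together with the smallest invariant ideal that contains them. Finiteness of $m$ is derived from Hilbert's basis theorem, with no estimate. Two problems arise.
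\begin{enumerate}
\item \emph{Termination}: bound $m$ in terms of the number of variables and the degrees.
\item \emph{Optimality}: decide whether that bound reflects the true size of the invariant, or only a weakness of the algorithm or of its analysis.
\end{enumerate}
The best answer to the first problem that we know of follows from a theorem of Novikov and Yakovenko \cite{NY}. For $N$ variables and degrees at most $D$, it gives $m\leq D^{N^{O(N^2)}}$. On the second problem, we know of no earlier lower bound beyond a single exponential. One might even expect a single exponential to be the truth, since this is the case for the order of vanishing of a polynomial along a trajectory \cite{Gab,Bin}. We show that the truth is $D^{2^{\Theta(N)}}$, for all $D\geq\max(2,N/3)$.

We proceed as follows. After recalling the algorithm (Section~\ref{sec:prel}), we express its cost through the \emph{rank} of a polynomial, and introduce a local version of the rank (Section~\ref{sec:rank}). The upper bound comes from comparing coefficients in an identity between Hilbert series (Section~\ref{sec:upper}). The lower bound comes from a change of time (Section~\ref{sec:lower}). We let a system run at a speed dictated by a linear system in three new variables, and prove that this roughly cubes the local rank. The construction can be iterated, and each round raises the degree of the drifts by one. We then bring the degree down to two, at a small cost in variables (Section~\ref{sec:quad}). Two explicit instances follow (Section~\ref{sec:examples}). Open problems and earlier work are discussed last (Section~\ref{sec:concl}). Two technical lemmas are proved in Appendix~\ref{app:proofs}.

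Writing $\delta\geq2$ and $d\geq1$ for bounds on the degrees of the drifts and of the template, our results are these.
\begin{enumerate}
\item The double chain algorithm always stops with $m<(d\delta)^{2^{N-1}}$, whatever the coefficients, the initial condition and the number of parameters (Theorem~\ref{th:effective}).
\item For $N\geq4$ and $\delta\geq N/3$, there are inputs for which $m+1$, and the size of every basis of the returned invariant, are at least $(2(d+2)/5)^{3^{(N-1)/3}}$ (Theorem~\ref{th:lower}).
\item For $\delta=2$ and $d=1$, the same two quantities can be as large as $2^{2^{N^{1-o(1)}}}$ (Theorem~\ref{th:quad}).
\item Computing a basis of the smallest invariant can be done in, and requires, doubly exponential time (Corollary~\ref{cor:time}).
\end{enumerate}

\section{Preliminaries}\label{sec:prel}

We adopt the setting of \cite{Bor}, and refer to \cite{Cox} for commutative algebra. Let $\xx=(x_1,\dots,x_N)^T$. A \emph{vector field} is a vector $F=(f_1,\dots,f_N)^T$ of polynomials in $\R[\xx]$, called \emph{drifts}; its degree is the largest degree of a drift. The \emph{Lie derivative} along $F$ is the derivation
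\[
\lie_F=\sum_{i=1}^N f_i\,\frac{\partial}{\partial x_i}
\]
of $\R[\xx]$. We write $p^{(k)}$ for $\lie_F^k(p)$, and drop $F$ when it is understood. The ideal generated by a set $X$ is $\ide X$, and a \emph{basis} of an ideal is any generating set. For $v\in\R^N$, we let $\mm_v$ be the ideal of polynomials vanishing at $v$.

An \emph{initial value problem} $\ivp=(F,v_0)$ stands for $\dot\xx=F(\xx)$, $\xx(0)=v_0$. If $\xx(t)$ is its analytic solution, the $k$-th derivative of $p(\xx(t))$ at $0$ is $p^{(k)}(v_0)$. The polynomials that vanish identically along the solution therefore form the ideal
\[
\Zz=\{p: p^{(k)}(v_0)=0\text{ for all }k\geq0\}.
\]
An \emph{invariant} is an ideal contained in $\mm_{v_0}$ and closed under $\lie$.

A \emph{template} $\pi$ is a polynomial in $\xx$ whose coefficients are linear forms in parameters $a_1,\dots,a_n$. Its degree is its degree in $\xx$. Substituting $v\in\R^n$ for the parameters yields the \emph{instance} $\pi[v]$. Parameters are constants for $\lie$, so $\pi^{(j)}[v]=(\pi[v])^{(j)}$. The double chain algorithm builds
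\[
V_i=\{v\in\R^n:\pi^{(j)}[v](v_0)=0\text{ for }0\leq j\leq i\},\qquad
J_i=\Big\langle\bigcup_{j=0}^i\pi^{(j)}[V_i]\Big\rangle ,
\]
and returns $(V_m,J_m)$ for the least $m$ such that $V_{m+1}=V_m$ and $J_{m+1}=J_m$.

\begin{thm}[Boreale {\cite[Section 5]{Bor}}]\label{th:bor}
The index $m$ exists, and $(V_i,J_i)=(V_m,J_m)$ for all $i\geq m$. Moreover $\pi[V_m]=\Zz\cap\pi[\R^n]$, and $J_m$ is the smallest invariant containing $\pi[V_m]$.
\end{thm}

\section{Rank and local rank}\label{sec:rank}

Given $F$ and $p$, put $I_{-1}=\{0\}$, $I_k=\ide{p^{(0)},\dots,p^{(k)}}$ and $I_\infty=\bigcup_kI_k$. We write $I_k(p)$ when $p$ needs to be named. Clearly $\lie(I_k)\subseteq I_{k+1}$, and $I_\infty$ is the smallest ideal that contains $p$ and is closed under $\lie$. If $u\,p^{(k)}\in I_{k-1}$, then $u\,p^{(k+1)}=\lie(u\,p^{(k)})-\lie(u)\,p^{(k)}\in I_k$. That is,
\begin{equation}\label{eq:convex}
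I_{k-1}:p^{(k)}\ \subseteq\ I_k:p^{(k+1)} .
\end{equation}
This is the \emph{convexity} property of \cite{NY}. It holds for any derivation of a commutative ring.

\begin{defi}[rank]
The \emph{rank} $\rk(p)$ is the least $r\geq 0$ such that $p^{(r)}\in I_{r-1}$. For $v\in\R^N$, the \emph{local rank} $\rk_v(p)$ is the least $r\geq0$ such that $u\,p^{(r)}\in I_{r-1}$ for some polynomial $u$ with $u(v)\neq0$. Finally, $\gamma_v(p)=\dim_\R I_\infty/\mm_vI_\infty$.
\end{defi}

The term rank is taken from \cite{PT}. By \eqref{eq:convex}, $I_\infty=I_{r-1}$ for every $r\geq\rk(p)$. We let $\rho(N,d,\delta)$ be the supremum of $\rk(p)$ over all $p$ of degree at most $d$ and all $F$ of degree at most $\delta$, in $N$ variables.

\begin{lem}\label{lem:local}
Let $v\in\R^N$.
\begin{itemize}
\item[(a)] The space $Q_k=I_k/(I_{k-1}+\mm_vI_k)$ is spanned by the class of $p^{(k)}$. It has dimension $1$ if $k<\rk_v(p)$, and is zero otherwise.
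\item[(b)] We have $\gamma_v(p)\leq\rk_v(p)\leq\rk(p)$, and every basis of $I_\infty$ has at least $\gamma_v(p)$ elements.
\end{itemize}
\end{lem}
\begin{proof}
For (a), note that $I_{k-1}+\mm_vI_k=I_{k-1}+\mm_v\,p^{(k)}$. So $Q_k$ is spanned by $p^{(k)}$, and vanishes exactly when $u\,p^{(k)}\in I_{k-1}$ for some $u\in1+\mm_v$. By \eqref{eq:convex}, this happens exactly when $k\geq\rk_v(p)$.

For (b), any basis of $I_\infty$ spans $I_\infty/\mm_vI_\infty$ over $\R$. In particular the $p^{(k)}$ span it. By (a), the class of each $p^{(k)}$ with $k\geq\rk_v(p)$ is a linear combination of earlier ones, so $\gamma_v(p)\leq\rk_v(p)$. The inequality $\rk_v(p)\leq\rk(p)$ follows by taking $u=1$.
\end{proof}

The rank governs the double chain algorithm in both directions.

\begin{lem}\label{lem:algo}
Let $m$ be the index at which the algorithm stops on $\ivp$ and $\pi$.
\begin{itemize}
\item[(a)] If every instance of $\pi$ has rank at most $M$, where $M\geq1$, then $m\leq M-1$.
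\item[(b)] If $\pi=a_1p$ with $0\neq p\in\Zz$, then $m=\rk(p)-1$ and $J_m=I_\infty(p)$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), let $v\in V_{M-1}$. Then $\pi^{(M)}[v]\in I_{M-1}(\pi[v])\subseteq J_{M-1}\subseteq\mm_{v_0}$. Hence $V_M=V_{M-1}$, and then $J_M=J_{M-1}$. For (b), we have $V_i=\R$ and $J_i=I_i(p)$ for all $i$.
\end{proof}

\section{Bounding the chain}\label{sec:upper}

Let $S=\R[x_0,\dots,x_N]$, graded by degree. For a homogeneous ideal $C$, let $\kappa_C(z)$ be the Hilbert series of $S/C$ multiplied by $(1-z)^{N+1}$. We need two lemmas. The first is a numerical form of the standard cone decompositions of Dub\'e \cite{Dube}. The second solves a recurrence.

\begin{lem}\label{lem:cones}
For every proper homogeneous ideal $C\subset S$ there is a finite list of pairs $(g,c)$ of nonnegative integers, repetitions allowed, such that:
\begin{itemize}
\item[(a)] $\kappa_C(z)=\sum_{(g,c)}z^g(1-z)^c$;
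\item[(b)] the pair $(0,\codim C)$ occurs, and every pair has $c\geq\codim C$;
\item[(c)] if $(g,c)$ occurs, then at least $g+1$ entries have second component at most $c$.
\end{itemize}
For $C=\{0\}$ the list consists of the single pair $(0,0)$.
\end{lem}

\begin{lem}\label{lem:rec}
Let $d\geq1$, $\delta\geq2$ and $e=\delta-1$. Let $\nu_0=1$, $\nu_1=d$, $\nu_2,\dots,\nu_N$ be nonnegative integers, and put $B_c=d+e(\nu_1+\dots+\nu_c)$. Assume that
\begin{equation}\label{eq:rec}
\nu_c\ \leq\sum_{1\leq i\leq c,\ i\text{ odd}}\nu_{c-i}\,\frac{B_{c-i}^{\,i}}{i!}\qquad(2\leq c\leq N).
\end{equation}
Then $B_c\leq(d\delta)^{2^{c-1}}$ for $1\leq c\leq N$.
\end{lem}

\begin{thm}[upper bound]\label{th:upper}
For all $N,d\geq1$ and $\delta\geq2$, we have $\rho(N,d,\delta)\leq(d\delta)^{2^{N-1}}$.
\end{thm}
\begin{proof}
Let $p\neq0$ have degree at most $d$, let $F$ have degree at most $\delta$, and put $r=\rk(p)\geq 1$ and $e=\delta-1$.

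\emph{Homogenization.} Define
\[
q=x_0^d\,p(\xx/x_0),\qquad \Delta=\sum_{i=1}^Nx_0^\delta f_i(\xx/x_0)\,\frac{\partial}{\partial x_i},\qquad q_k=\Delta^k(q).
\]
Then $q_k$ is a form of degree $d+ke$, possibly zero, and setting $x_0=1$ turns it into $p^{(k)}$. Let $H_{-1}=\{0\}$, $H_k=\ide{q_0,\dots,q_k}$ and $C_k=H_{k-1}:q_k$. We have $C_0=\{0\}$ and $q\in C_1$. By \eqref{eq:convex} applied to $\Delta$, we also have $C_k\subseteq C_{k+1}$.

If $k<r$, no power of $x_0$ lies in $C_k$, since otherwise setting $x_0=1$ would give $p^{(k)}\in I_{k-1}$. So $C_k$ is proper and
\begin{equation}\label{eq:codim}
0=\codim C_0<\codim C_1\leq\dots\leq\codim C_{r-1}\leq N .
\end{equation}
The module $H_k/H_{k-1}$ is isomorphic to $S/C_k$ with degrees raised by $d+ke$. Additivity of Hilbert series gives
\[
1=\kappa_{H_{r-1}}(z)+\sum_{k=0}^{r-1}z^{d+ke}\,\kappa_{C_k}(z).
\]
Apply Lemma~\ref{lem:cones} to the nonzero proper ideal $H_{r-1}$ and to $C_0,\dots,C_{r-1}$. Add $d+ke$ to the first components in the list of $C_k$, and concatenate all the lists. The resulting list $\Lambda$ satisfies
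\begin{equation}\label{eq:identity}
1=\sum_{(g,c)\in\Lambda}z^g(1-z)^c .
\end{equation}

\emph{Degrees are bounded by counts.} Let $\nu_c$ be the number of entries of $\Lambda$ with second component $c$. The only entry with $c=0$ is $(d,0)$, so $\nu_0=1$. Put $\sigma_c=\nu_0+\dots+\nu_c$ and $B_c=d+e(\sigma_c-1)$. We claim that
\begin{equation}\label{eq:degree}
g\leq B_c\qquad\text{for every }(g,c)\in\Lambda .
\end{equation}
If the entry comes from $H_{r-1}$, then $g\leq\sigma_c-1\leq B_c$ by Lemma~\ref{lem:cones}(c). Otherwise $g=d+ke+g'$, where $(g',c)$ is in the list of $C_k$. That list has at least $g'+1$ entries with second component at most $c$. By \eqref{eq:codim} and Lemma~\ref{lem:cones}(b), each of the lists of $C_0,\dots,C_{k-1}$ has at least one. Hence $k+g'+1\leq\sigma_c$, and $g\leq d+e(k+g')\leq B_c$. This proves the claim.

\emph{Counts are bounded by degrees.} Substitute $z=1-u$ in \eqref{eq:identity}, and compare the coefficients of $u^c$ for $c\geq1$. This yields
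\[
\nu_c=\sum_{(g,c')\in\Lambda,\ c'<c}(-1)^{c-c'-1}\binom{g}{c-c'} .
\]
For $c=1$ it reads $\nu_1=d$. For $c\geq2$, discarding the negative terms and using \eqref{eq:degree} gives \eqref{eq:rec}. So $B_N\leq(d\delta)^{2^{N-1}}$ by Lemma~\ref{lem:rec}.

Finally, by \eqref{eq:codim}, each of the $r$ ideals $C_k$ contributes an entry with second component at most $N$. Therefore $r\leq\sigma_N\leq B_N$.
\end{proof}

Together with Lemma~\ref{lem:algo}(a), this makes Theorem~\ref{th:bor} quantitative.

\begin{thm}[effective correctness and relative completeness]\label{th:effective}
Let $F$ have degree at most $\delta$ and $\pi$ degree at most $d$, where $\delta\geq2$ and $d\geq1$. Put $M=(d\delta)^{2^{N-1}}$. For every $v_0$, the double chain algorithm stops with $m<M$. Moreover:
\begin{itemize}
\item[(a)] $\pi[V_{M-1}]=\Zz\cap\pi[\R^n]$;
\item[(b)] the polynomials $\pi^{(j)}[v]$, with $j<M$ and $v$ ranging over a linear basis of $V_{M-1}$, generate the smallest invariant containing $\Zz\cap\pi[\R^n]$.
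\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{th:upper} and Lemma~\ref{lem:algo}(a) give $m\leq M-1$. By Theorem~\ref{th:bor}, $(V_{M-1},J_{M-1})=(V_m,J_m)$, which implies (a). It also implies (b), because $\pi^{(j)}[v]$ is linear in $v$.
\end{proof}

\begin{rem}[several vector fields]\label{rem:several}
The bound of Theorem~\ref{th:upper} also holds for a finite family of vector fields of degree at most $\delta$, which need not commute. Here $I_k$ is generated by the derivatives of $p$ along words of length at most $k$, and $r$ is the least index with $I_r=I_{r-1}$. Define $H_k$ in the same way from the homogenized data. The argument for \eqref{eq:convex} shows that the annihilator of $H_k/H_{k-1}$ grows with $k$, so the codimensions of these annihilators satisfy \eqref{eq:codim}. Adjoining the generators of $H_k$ one at a time filters $H_k/H_{k-1}$ by modules $S/C$, all with degrees raised by $d+ke$. The least codimension of these ideals $C$ is that of the annihilator. Using their lists in place of the list of $C_k$, the rest of the proof is unchanged.
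\end{rem}

\section{Building long chains}\label{sec:lower}

\subsection{Three linear systems}

For $s=1,2,3$ we fix a symmetric $s\times s$ matrix $A_s$ and a vector $b_s\in\R^s$:
\[
A_1=(0),\ \ b_1=(1);\qquad
A_2=\begin{pmatrix}0&1\\1&1\end{pmatrix},\ \ b_2=\begin{pmatrix}1\\0\end{pmatrix};\qquad
A_3=\begin{pmatrix}0&1&0\\1&1&0\\0&0&0\end{pmatrix},\ \ b_3=\begin{pmatrix}1\\0\\1\end{pmatrix}.
\]
Let $\varphi(t)=(\varphi_1(t),\dots,\varphi_s(t))^T$ be the solution of
\begin{equation}\label{eq:phi}
\dot\varphi=A_s\varphi+b_s,\qquad\varphi(0)=0 .
\end{equation}

\begin{lem}\label{lem:indep}
The functions $\varphi_1,\dots,\varphi_s$ are algebraically independent over $\R$.
\end{lem}
\begin{proof}
For $s=1$ we have $\varphi_1=t$. For $s\geq2$, let $\lambda_\pm=(1\pm\sqrt5)/2$. Then $\psi_\pm=\varphi_1+\lambda_\pm\varphi_2$ satisfies $\dot\psi_\pm=\lambda_\pm\psi_\pm+1$, so $1+\lambda_\pm\psi_\pm=\exp(\lambda_\pm t)$. For $s=3$ we also have $\varphi_3=t$. Since $\lambda_+/\lambda_-$ is irrational, the functions $t^i\exp((j\lambda_++k\lambda_-)t)$ with $i,j,k\geq0$ are linearly independent. The statement follows.
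\end{proof}

A dimension count provides the starting point of the construction.

\begin{lem}\label{lem:base}
Let $F=A_s\xx+b_s$, in $s$ variables, and let $d\geq1$. There is a polynomial $p$ of degree at most $d$, with integer coefficients, such that $p(0)=0$ and $\rk_0(p)\geq\binom{d+s}{s}$.
\end{lem}
\begin{proof}
The polynomials of degree at most $d$ form a space of dimension $E=\binom{d+s}s\geq2$. So the $E-1$ linear equations $p^{(k)}(0)=0$, for $0\leq k\leq E-2$, have a nonzero solution $p$ with integer coefficients. By Lemma~\ref{lem:indep}, $p(\varphi(t))$ is not identically zero. Let $k\geq E-1$ be its order of vanishing at $0$. Then $I_{k-1}\subseteq\mm_0$ and $p^{(k)}\notin\mm_0$. Thus $Q_k\neq0$, and $\rk_0(p)>k$ by Lemma~\ref{lem:local}(a).
\end{proof}

\subsection{Amplification by a change of time}

\begin{defi}[amplification]
Let $F$ be a vector field in the variables $\xx$, let $s\in\{2,3\}$, and let $\yy=(y_1,\dots,y_s)^T$ be new variables. The \emph{$s$-amplification} of $F$ is the vector field $\widetilde F$ given by
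\[
\dot\xx=(b_s^T\yy)\,F(\xx),\qquad\dot\yy=A_s\yy .
\]
\end{defi}

The $\xx$-component of a trajectory of $\widetilde F$ follows a trajectory of $F$, with $t$ replaced by $\varphi(t)^T\yy(0)$. Expanding in this new time attaches to $p^{(k)}$ all monomials of degree $k$ in $\yy$. Algebraic independence keeps these terms apart, so each of them has to be generated separately.

\begin{lem}[amplification]\label{lem:amp}
Let $p\in\R[\xx]$ have local rank $r\geq1$ at $v$ with respect to $F$. Then, with respect to $\widetilde F$,
\[
\gamma_{(v,0)}(p)\ \geq\ \binom{r+s-1}{s}.
\]
\end{lem}
\begin{proof}
The symbols $\lie$, $p^{(k)}$, $I_k$ and $Q_k$ refer to $F$ and $v$. Let $\widetilde\lie$ be the Lie derivative along $\widetilde F$, let $\widetilde I=\ide{\widetilde\lie^j(p):j\geq0}$, and let $\widetilde\mm=\mm_{(v,0)}$. Put $w=b_s^T\yy$. Then $\widetilde\lie=w\lie+\mathcal E$, where $\mathcal E=\sum_i(A_s\yy)_i\,\partial/\partial y_i$.

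Using multi-indices $\alpha\in\mathbb N^s$, define
\[
K=\bigoplus_\alpha\yy^\alpha I_{|\alpha|}\ \subseteq\ \R[\xx,\yy].
\]
Since the $I_k$ increase, $K$ is an ideal. It is closed under $w\lie$, because $\lie(I_k)\subseteq I_{k+1}$. It is closed under $\mathcal E$, which preserves the degree in $\yy$. As $p\in K$, we get $\widetilde I\subseteq K$. Next,
\[
\widetilde\mm K=\bigoplus_\alpha\yy^\alpha\big(\mm_vI_{|\alpha|}+I_{|\alpha|-1}\big),
\qquad\text{so}\qquad
K/\widetilde\mm K\cong\bigoplus_\alpha Q_{|\alpha|}.
\]
By Lemma~\ref{lem:local}(a), the classes $\epsilon_\alpha=[\yy^\alpha p^{(|\alpha|)}]$ with $|\alpha|<r$ form a linear basis of $K/\widetilde\mm K$, and $\epsilon_\alpha=0$ for $|\alpha|\geq r$. This space has dimension $\binom{r+s-1}s$. It therefore suffices to show that the natural map $\widetilde I/\widetilde\mm\widetilde I\to K/\widetilde\mm K$ is onto.

Let $h=\varphi(t)^T\yy$. It vanishes at $t=0$, so
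\[
G=\sum_{k\geq0}\frac{h^k}{k!}\,p^{(k)}=\sum_\alpha\frac{\varphi(t)^\alpha}{\alpha!}\,\yy^\alpha p^{(|\alpha|)}
\]
is a well defined power series in $t$ with coefficients in $K$. From \eqref{eq:phi} and the symmetry of $A_s$ we get $\partial_th=w+\mathcal E(h)$. Hence
\[
\partial_tG=\big(w+\mathcal E(h)\big)\sum_{k\geq0}\frac{h^k}{k!}\,p^{(k+1)}=\widetilde\lie(G).
\]
Since $G=p$ at $t=0$, it follows that $G=\sum_j\widetilde\lie^j(p)\,t^j/j!$. Reducing the coefficients modulo $\widetilde\mm K$ gives
\[
\sum_{j\geq0}\frac{t^j}{j!}\,\big[\widetilde\lie^j(p)\big]=\sum_{|\alpha|<r}\frac{\varphi(t)^\alpha}{\alpha!}\,\epsilon_\alpha .
\]
Let $\lambda$ be a linear functional on $K/\widetilde\mm K$ that vanishes on every $[\widetilde\lie^j(p)]$. Then $\sum_{|\alpha|<r}\lambda(\epsilon_\alpha)\varphi(t)^\alpha/\alpha!=0$, and Lemma~\ref{lem:indep} forces $\lambda=0$. So the classes $[\widetilde\lie^j(p)]$ span $K/\widetilde\mm K$, as required.
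\end{proof}

\subsection{Iterating the construction}

By Lemma~\ref{lem:local}(b), the bound of Lemma~\ref{lem:amp} also applies to the new local rank, so the lemma can be used repeatedly. Let $P(1)=1$, and for $N\geq2$ put
\[
P(N)=\begin{cases}3^k&\text{if }N=3k,\\ 4\cdot3^{k-1}&\text{if }N=3k+1,\\ 2\cdot3^k&\text{if }N=3k+2.\end{cases}
\]
In all cases $P(N)\geq3^{(N-1)/3}$.

\begin{thm}[lower bound]\label{th:lower}
Let $N,d\geq1$ and $X=\big(2(d+2)/5\big)^{P(N)}$. There are a vector field $F$ in $N$ variables, of degree at most $\lceil N/3\rceil$, and a polynomial $p$ of degree at most $d$, both with integer coefficients, such that:
\begin{itemize}
\item[(a)] $\rk(p)\geq X$;
\item[(b)] if $N\geq4$, the double chain algorithm run on $(F,0)$ and $\pi=a_1p$ stops with $m+1\geq X$, and every basis of $J_m$ has at least $X$ elements.
\end{itemize}
\end{thm}
\begin{proof}
Let $\ell=\lceil N/3\rceil$. Write $N=s_1+\dots+s_\ell$ with $s_1\cdots s_\ell=P(N)$, where every $s_i$ is $2$ or $3$, except that $s_1=1$ when $N=1$. Take the field and the polynomial $p$ of Lemma~\ref{lem:base} for $s=s_1$. Apply to that field the amplifications by $s_2,\dots,s_\ell$ in turn. The resulting $F$ has $N$ variables and degree at most $\ell$. Define
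\[
r_0=d+1,\qquad r_i=\binom{r_{i-1}+s_i-1}{s_i}\quad(1\leq i\leq\ell).
\]
By Lemmas~\ref{lem:base}, \ref{lem:amp} and \ref{lem:local}(b), $\rk_0(p)\geq r_\ell$. If $\ell\geq2$, then also $\gamma_0(p)\geq r_\ell$.

We check that $r_\ell\geq X$. Put $\tau_i=r_i+1$. For $s_i=1,2,3$ respectively, $\tau_i$ is obtained from $\tau=\tau_{i-1}$ as
\[
\tau,\qquad\tfrac12(\tau^2-\tau)+1,\qquad\tfrac16(\tau^3-\tau)+1 .
\]
Each of these is at least $\frac52(2\tau/5)^{s_i}$. For $s_i=2$ the difference is $\tau^2/10-\tau/2+1$, which has negative discriminant. For $s_i=3$ it is $\tau^3/150-\tau/6+1$, which is positive both for $0<\tau\leq6$ and for $\tau\geq5$. Thus $2\tau_i/5\geq(2\tau_{i-1}/5)^{s_i}$. As $\tau_0=d+2$ and $X>1$, we get $r_\ell\geq\frac52X-1\geq X$. This proves (a).

If $N\geq4$ then $\ell\geq2$, so $F(0)=0$. Since $p(0)=0$, we have $p\in\Zz$ for $\ivp=(F,0)$. Part (b) now follows from Lemmas~\ref{lem:algo}(b) and \ref{lem:local}(b).
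\end{proof}

The trajectory in (b) is stationary, but this is not essential. Adding a variable with drift $1$ makes it nonstationary, and changes neither $m$ nor the least size of a basis.

\begin{cor}\label{cor:theta}
For all $N\geq1$ and all integers $D\geq\max(2,N/3)$,
\[
D^{P(N)/2}\ \leq\ \rho(N,D,D)\ \leq\ D^{2^N}.
\]
\end{cor}
\begin{proof}
Combine Theorems~\ref{th:upper} and \ref{th:lower}(a) with the inequality $2(D+2)/5\geq\sqrt D$.
\end{proof}

\section{Quadratic systems}\label{sec:quad}

The degree of the drifts in Theorem~\ref{th:lower} grows with $N$. We now show that degree two is enough for double exponential growth.

Start from $\dot x=1$ and $p=x$, for which $\rk_0(p)=2$, and apply $\ell\geq2$ amplifications with $s=2$. Calling the new variables $w_i,u_i$, we obtain the field $F_\ell$:
\begin{equation}\label{eq:Fl}
\dot x=w_1\cdots w_\ell,\qquad
\dot w_i=u_i\,w_{i+1}\cdots w_\ell,\qquad
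\dot u_i=(w_i+u_i)\,w_{i+1}\cdots w_\ell\qquad(1\leq i\leq\ell).
\end{equation}
By Lemma~\ref{lem:amp}, $\gamma_0(x)\geq r_\ell$, where $r_0=2$ and $r_i=\binom{r_{i-1}+1}2$. Since $r_2=6$ and $r_i/2\geq(r_{i-1}/2)^2$, we have $r_\ell\geq2^{2^{\ell-2}}$.

Say that a field $G$ in variables $\zz$ \emph{covers} a field $F$ in variables $\xx$ if there is a surjective algebra homomorphism $\theta:\R[\zz]\to\R[\xx]$, sending each variable into $\mm_0$, with $\theta\circ\lie_G=\lie_F\circ\theta$. It is enough to check this equation on the variables, and covering is transitive. If $\theta(q)=p$, then $\theta$ maps every basis of $I_\infty(q)$ to a basis of $I_\infty(p)$. Moreover $q^{(k)}(0)=p^{(k)}(0)$ for all $k$.

\begin{lem}\label{lem:cover}
Let $k\geq2$ and $\ell=2^{k^2}$. Then $F_\ell$ is covered by a field of degree at most two in at most $2^{(k+5)^2}$ variables, one of which is mapped to $x$. Its coefficients are integers of size polynomial in $\ell$.
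\end{lem}
\begin{proof}
Let $\beta=2^k$, so that $\ell=\beta^k$. For $0\leq j\leq k$, cut $[1,\ell]$ into consecutive \emph{$j$-blocks} of $\beta^j$ integers. Call a nonempty interval \emph{basic} if, for some $j<k$, it is a union of $j$-blocks contained in one $(j+1)$-block. Singletons and $[1,\ell]$ are basic.

An interval made of $j$-blocks splits into at most two basic intervals and a possibly empty interval made of $(j+1)$-blocks. An interval made of $(k-1)$-blocks is basic. Hence every subinterval of $[1,\ell]$ is a disjoint union of at most $2k$ basic intervals. Each $(j+1)$-block contains at most $\beta^2$ intervals made of $j$-blocks. So the lengths of all basic intervals sum to at most $k\beta^2\ell$.

\emph{A sparse cover of small degree.} Write $W_Y=\prod_{i\in Y}w_i$. Take the variables $x,u_1,\dots,u_\ell$, mapped to themselves, and a variable $z_Y$ for each basic $Y$, mapped to $W_Y$. For any interval $Y$, the product $W_Y$ is then the image of a monomial of degree at most $2k$. Along $F_\ell$ we have
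\[
\lie(W_Y)=\sum_{i\in Y}u_i\;W_{Y\cap[1,i)}\;W_{Y\cap(i,\ell]}\;W_{(i,\ell]},
\]
which is the image of a sum of $|Y|$ monomials of degree at most $6k+1$. For basic $Y$, we take this sum as the drift of $z_Y$. In the same way the drift of $u_i$ lifts to a sum of two monomials of degree at most $2k+1$, and that of $x$ lifts to $z_{[1,\ell]}$. We obtain a field $G'$ covering $F_\ell$. Its number of variables and its total number of monomials are both at most
\[
T=k\beta^2\ell+2\ell+1\leq2^{3k}\ell .
\]
None of its monomials is constant.

\emph{Reduction to degree two.} Let $\mathcal M$ consist of the variables of $G'$ and of all nonconstant divisors of the monomials of $G'$. Then
\[
|\mathcal M|\leq T+2^{6k+1}T\leq2^{k^2+9k+2}\leq2^{(k+5)^2}.
\]
For $\mu\in\mathcal M$, consider $\lie_{G'}(\mu)=\sum_z(\partial\mu/\partial z)\,\lie_{G'}(z)$. Each $\partial\mu/\partial z$ is an integer multiple of $1$ or of an element of $\mathcal M$. Each $\lie_{G'}(z)$ is a sum of elements of $\mathcal M$. So $\lie_{G'}(\mu)$ is a polynomial of degree at most two in the elements of $\mathcal M$, with integer coefficients bounded by $(6k+1)T$. Taking one variable for each $\mu\in\mathcal M$ gives the required cover.
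\end{proof}

\begin{thm}[quadratic lower bound]\label{th:quad}
For every sufficiently large $N$ there is a field $G$ of degree at most two in $N$ variables, with integer coefficients of size polynomial in $N$, with the following property. The double chain algorithm, run on $(G,0)$ and $\pi=a_1x_1$, stops with $m+1\geq X$, and every basis of $J_m$ has at least $X$ elements, where
\[
X=2^{2^{N'-2}},\qquad N'=N\cdot2^{-12\sqrt{\log_2N}}=N^{1-o(1)}.
\]
\end{thm}
\begin{proof}
Let $k=\lfloor\sqrt{\log_2N}\rfloor-5$ and $\ell=2^{k^2}$. Then $2^{(k+5)^2}\leq N$, and $k\geq\sqrt{\log_2N}-6$ gives $\ell\geq N'$. Take the cover of Lemma~\ref{lem:cover}, and call $x_1$ the variable mapped to $x$. Pad it to $N$ variables by adding variables with zero drift, mapped to $0$.

All Lie derivatives of $x_1$ vanish at the origin, because those of $x$ along $F_\ell$ do. By Lemma~\ref{lem:algo}(b), $J_m=I_\infty(x_1)$, and this ideal has a basis of $m+1$ elements. Every basis of $J_m$ maps to a basis of $I_\infty(x)$, so it has at least $r_\ell\geq X$ elements.
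\end{proof}

\begin{cor}[cost of the smallest invariant]\label{cor:time}
Given $\ivp$ and $\pi$ with rational data, and degree bounds $\delta\geq2$ and $d\geq1$, a basis of the smallest invariant containing $\Zz\cap\pi[\R^n]$ can be computed in time $(d\delta)^{2^{O(N)}}$ times a polynomial in the input size. Every algorithm that lists such a basis needs at least $2^{2^{N^{1-o(1)}}}$ steps on some inputs with $\delta=2$, $d=1$ and size polynomial in $N$.
\end{cor}
\begin{proof}
Let $M$ be as in Theorem~\ref{th:effective}. For $j<M$, the template $\pi^{(j)}$ has at most $(d+M\delta+1)^N$ monomials. Its coefficients have bit length polynomial in $M$ and the input size. We compute these templates, obtain $V_{M-1}$ by Gaussian elimination, and output the polynomials of Theorem~\ref{th:effective}(b). This takes time $M^{O(N)}$ times a polynomial in the input size. The lower bound follows from Theorem~\ref{th:quad}.
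\end{proof}

\begin{rem}[the two chains]\label{rem:two}
The double exponential is due to the ideals alone. Binyamini \cite[Corollary 1]{Bin}, sharpening Gabrielov \cite{Gab}, proved the following. Let $d\geq N-1$, $\deg p\leq d$, $F(v_0)\neq0$ and $p\notin\Zz$. Then $p(\xx(t))$ vanishes at $0$ to order at most $\mu=2^{N+1}(d+(N-1)(\delta-1))^N$.

Hence $V_\mu=V_m$, after raising $d$ to $N-1$ if necessary; if $F(v_0)=0$ then already $V_0=V_m$. So the valid instances of a template are found after a single exponential number of derivatives. Theorems~\ref{th:lower} and \ref{th:quad} show that the stopping test on the ideals can delay termination far beyond this point.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Example 1: two amplifications by hand}

Consider the field $F_2$ of \eqref{eq:Fl} and $p=x$. For the field before the last amplification we have $I_0=\ide x$, $I_1=\ide{x,w_1}$ and $I_2=\ide{x,w_1,u_1}$. So the ideal $K$ in the proof of Lemma~\ref{lem:amp} is generated by
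\[
x,\quad w_1w_2,\quad w_1u_2,\quad u_1w_2^2,\quad u_1w_2u_2,\quad u_1u_2^2 .
\]
Modulo $\mm_0K$, the coordinates of $x^{(0)},\dots,x^{(5)}$ with respect to these monomials are the rows of
\[
\begin{pmatrix}
1&0&0&0&0&0\\
0&1&0&0&0&0\\
0&0&1&1&0&0\\
0&1&1&0&3&0\\
0&1&2&4&4&3\\
0&2&3&5&20&10
\end{pmatrix}.
\]
The determinant is $-22$. The six classes are thus independent, in agreement with $r_2=6$.

\subsection{Example 2: thirteen variables}

Apply $\ell$ amplifications with $s=3$ to $\dot x=1$. Writing $w_i=y_{i1}+y_{i3}$ for $1\leq i\leq\ell$, the system is
\[
\dot x=w_1\cdots w_\ell,\qquad
\dot y_{i1}=y_{i2}\,w_{i+1}\cdots w_\ell,\qquad
\dot y_{i2}=(y_{i1}+y_{i2})\,w_{i+1}\cdots w_\ell,\qquad
\dot y_{i3}=0 .
\]
Take $v_0=0$. Starting from $r=2$ and iterating $r\mapsto\binom{r+2}3$, Lemma~\ref{lem:amp} gives the following lower bounds on the size of any basis of the smallest invariant containing $x$.
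\begin{center}
\begin{tabular}{l|rrrr}
variables & 4 & 7 & 10 & 13\\
degree & 1 & 2 & 3 & 4\\ \hline
basis size at least & 4 & 20 & 1\,540 & 609\,896\,980
\end{tabular}
\end{center}
On the last system, whose coefficients are all $0$ or $1$, the double chain algorithm with template $a_1x$ performs more than $6\cdot10^8$ iterations.

\section{Conclusion, further and related work}\label{sec:concl}

The longest chain of ideals generated by Lie derivatives, in $N$ variables and degree $D\geq\max(2,N/3)$, has length $D^{2^{\Theta(N)}}$. The same order of growth describes the worst-case number of iterations of the double chain algorithm. The lower bound applies to every basis of the invariant, however it is computed.

\subsection{Directions for further work}

Two gaps remain. First, for fixed $N$ and $\delta\geq\max(2,N/3)$, our bounds place the exponent of $d$ in $\rho(N,d,\delta)$ between $P(N)$ and $2^{N-1}$. These agree for $N\leq2$ only. We have not determined the exact growth rate of the exponent, which lies between $3^{1/3}$ and $2$ per variable. Second, we do not know whether $N^{1-o(1)}$ in Theorem~\ref{th:quad} can be replaced by $\Omega(N)$.

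Our lower bounds concern the length of the chain and the size of a basis. They do not exclude compact representations of invariants. In view of Remark~\ref{rem:two}, they also do not apply to the problem of deciding whether $p\in\Zz$.

\subsection{Related work}

The algorithm and Theorem~\ref{th:bor} are due to Boreale \cite{Bor}. The same chain $I_k$ occurs in the invariance criteria of Liu, Zhan and Zhao \cite{LZZ}, Ghorbal and Platzer \cite{GP}, and Platzer and Tan \cite{PT}. Our bounds on the rank apply to these criteria as well, whenever the number of derivatives is determined by ideal membership. Simmons and Platzer \cite{SP} discuss the effect of this number on complexity.

General chains of ideals whose generators have linearly growing degrees can have Ackermannian length \cite{MS}. Novikov and Yakovenko \cite{NY} discovered that chains generated by a derivation are convex, and deduced the bound $D^{N^{O(N^2)}}$ by means of primary decompositions; see also their survey \cite{NY2}. Clemente \cite{Cle} extended their analysis to several derivations, which is the setting of Remark~\ref{rem:several}.

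Our upper bound uses their convexity property. Cone decompositions, and the idea of comparing coefficients of Hilbert functions, come from Dub\'e's degree bound for Gr\"obner bases \cite{Dube}. What we add is the observation that convexity keeps the degrees of the cones linear in their number along the whole chain, as expressed by \eqref{eq:degree}. A single comparison of coefficients then suffices.

Repeated squaring with a few new variables per round is familiar from the ideals of Mayr and Meyer \cite{MM}. Those ideals have few generators, and their complexity lies in the degrees needed to certify membership. Here it is the number of generators that is large, and the squaring comes from algebraic independence and a change of time. In Lemma~\ref{lem:cover}, the splitting of intervals is a standard device for range queries \cite{Yao}, and lowering the degree by naming monomials is classical; see for instance \cite{CPSW}.

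\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cones}]
Passing to an initial ideal preserves the Hilbert series and the codimension, so we may assume that $C$ is a monomial ideal. By Noetherian induction, we may assume the statement for all proper monomial ideals strictly containing $C$.

Let $h=\codim C$, and let $\mathfrak p$ be a minimal prime of $C$ of codimension $h$. It is generated by $h$ variables. If $C=\mathfrak p$, then $\kappa_C=(1-z)^h$ and the single pair $(0,h)$ will do. This includes the case $C=\{0\}$.

Otherwise choose a variable $x\in\mathfrak p\setminus C$. The ideal $C'=C+\ide x$ strictly contains $C$ and lies in $\mathfrak p$, so it has codimension $h$. The ideal $C''=C:x$ is proper, since $x\notin C$. It strictly contains $C$, since an element of a minimal prime is a zero divisor on $S/C$. Its codimension is at least $h$. The exact sequence
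\[
0\to(S/C'')(-1)\xrightarrow{\ x\ }S/C\to S/C'\to0
\]
gives $\kappa_C=\kappa_{C'}+z\,\kappa_{C''}$.

Take the list of $C'$, followed by the list of $C''$ with first components increased by one. Properties (a) and (b) are clear, and so is (c) for the entries coming from $C'$. Consider an entry $(g+1,c)$ coming from $C''$. At least $g+1$ entries coming from $C''$ have second component at most $c$. The entry $(0,h)$ coming from $C'$ is one more.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Put $T_c=(d\delta)^{2^{c-1}}$. We have $B_0=d$, $B_1=T_1\geq2$, and $e\nu_c=B_c-B_{c-1}$ for $c\geq1$. For $c\geq2$, multiplying \eqref{eq:rec} by $e$ and separating the term $i=1$ gives
\begin{equation}\label{eq:step}
B_c\ \leq\ B_{c-1}\,(1+B_{c-1}-B_{c-2})+\sum_{3\leq i\leq c,\ i\text{ odd}}\frac{e\,\nu_{c-i}\,B_{c-i}^{\,i}}{i!}.
\end{equation}
For $c=2$ the sum is empty and $B_0\geq1$, so $B_2\leq B_1^2=T_2$.

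Let $c\geq3$, and assume $B_j\leq T_j$ for $1\leq j<c$. Since $T_1\leq B_{c-2}\leq B_{c-1}$, the first term of \eqref{eq:step} is at most
\[
T_{c-1}(1+T_{c-1}-T_1)=T_c-(T_1-1)\,T_{c-1}.
\]
For $3\leq i<c$, we use $e\nu_{c-i}\leq B_{c-i}$ and $i+1\leq2^{i-1}$ to get
\[
e\,\nu_{c-i}B_{c-i}^{\,i}\leq T_{c-i}^{\,i+1}\leq T_{c-i}^{\,2^{i-1}}=T_{c-1}.
\]
For $i=c$, we use $c\leq1+2^{c-2}$ to get
\[
e\,\nu_0B_0^{\,c}=e\,d^c\leq T_1^{\,c}\leq T_1T_{c-1}.
\]
The sum in \eqref{eq:step} is therefore at most
\[
T_1T_{c-1}\sum_{i\geq3}\frac1{i!}\ \leq\ \tfrac12\,T_1T_{c-1}\ \leq\ (T_1-1)\,T_{c-1}.
\]
Hence $B_c\leq T_c$.
\end{proof}

\end{document}
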